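\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title[Universal $\bbP$-functors via nested Hilbert schemes]
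{Universal $\bbP$-functors for Abelian surfaces via nested Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krug and Meachan that, for an Abelian surface $A$ and $n\ge3$, the universal ideal sheaf induces a $\bbP^{n-2}$-functor $\cD(A\times A)\to\cD(A^{[n]})$. The composition with the right adjoint is read off from two exact triangles, and one formal lemma yields both its splitting and its monad structure. The derived McKay correspondence is not used, and Meachan's theorem on generalised Kummer varieties, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle

\section*{Introduction}
Many of the known derived autoequivalences of holomorphic symplectic varieties are twists along $\bbP$-functors. This notion, due to Addington \cite{Add} and Cautis \cite{Cau}, extends the $\bbP$-objects of Huybrechts and Thomas \cite{HT}. Roughly, a functor $F$ with right adjoint $R$ is a $\bbP^d$-functor if the monad $RF$ resembles the cohomology ring of $\bbP^d$.

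The motivating examples come from universal ideal sheaves. Addington \cite{Add} treated the Hilbert schemes of points on a K3 surface, where $RF$ was also computed by Markman and Mehrotra \cite{MM}. Meachan \cite{Mea} treated the generalised Kummer varieties $K_{n-1}$ of an Abelian surface $A$. These are the fibres of the Albanese map $m\colon A^{[n]}\to A$, and the main theorem of Krug and Meachan \cite{KM} says that the functors on the fibres fit together into a $\bbP$-functor $\sF\colon\cD(A\times A)\to\cD(A^{[n]})$.

The proofs in \cite{Add,Mea,KM} follow a common plan. The structure sequence of the universal subscheme gives a triangle $F\to F'\to F''$ and a triangle of right adjoints $R''\to R'\to R$. One computes $R'F'$, $R'F''$, $R''F'$ and $R''F''$, shows that most of their summands cancel in a $3\times3$ diagram, and then studies the monad structure. The hardest composition is $R''F''$. It is computed either on the scheme of flags of three subschemes, as in \cite{Add} and \cite[Section 4]{Mea}, or through the McKay correspondence of Bridgeland--King--Reid \cite{BKR} and Haiman \cite{Hai}, on which \cite{MM} also rests. Krug and Meachan take the second route, in the streamlined form of \cite{Kru}. For the cancellation and the monad structure, they restrict to a fibre and appeal to \cite[Section 6]{Mea}.

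In this paper we show that it is easier to leave $R$ undecomposed. The functor $F''$ factors through the nested Hilbert scheme $A^{[n-1,n]}$, where the universal ideals of colength $n$ and $n-1$ differ by a line bundle on a graph. This line bundle accounts for the whole of $RF$. Only one pair of terms has to cancel, whatever the value of $n$, and $R''F''$ never appears.

\subsection*{Summary of main results}
Write $\cI_n$ for the ideal sheaf of the universal subscheme $Z_n\subset A\times A^{[n]}$ and $p\colon A\times A^{[n]}\to A^{[n]}$ for the projection. We reprove the main theorem of \cite{KM} in full:

\begin{thm*}[\ref{main}]
Let $A$ be an Abelian surface and $n\ge3$. Then
\[
\sF:=p_*\bigl(\cI_n\otimes(\id_A\times m)^*(-)\bigr)\colon\cD(A\times A)\to\cD(A^{[n]})
\]
is a $\bbP^{n-2}$-functor with $\bbP$-cotwist $[-2]$. In particular, its twist is an autoequivalence of $\cD(A^{[n]})$.
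\end{thm*}

The geometric input is classical: the smoothness of $A^{[n-1,n]}$, its two descriptions as a projectivisation, and Beauville's theorem that $K_{n-1}$ is irreducible symplectic. No result of \cite{KM} or \cite{Mea} is used, nor any formula for extension groups of tautological sheaves. Restriction to a fibre gives Meachan's theorem (Corollary \ref{kummer}), and the argument also applies to K3 surfaces (Section \ref{sec:K3}).

\subsection*{Acknowledgements}
Several ideas are taken from earlier work. Studying these functors on $A^{[n-1,n]}$ is Addington's idea, and Lemma \ref{koszul}, which we prove for completeness, is known; see \cite[Section 3.1]{Add} and \cite{Son}. Lemmas \ref{hlemma} and \ref{duallemma} are relative versions of computations in \cite{Add} and \cite[Section 4]{Mea}. The splitting map in Lemma \ref{criterion} follows Markman and Mehrotra \cite[Theorem 1.1]{MM}. The sequence \eqref{nested} is a standard inductive tool \cite{EGL}, and its analogue for curves is used to compute extension groups in \cite{KruC}. Our contribution is the proof of Proposition \ref{key}, together with the observation that it keeps track of the symplectic class, so that the monad structure needs no further geometry.

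\section{Preliminaries}
We work over $\bbC$, and $\cD(X)$ is the bounded derived category of coherent sheaves on a connected smooth projective variety $X$. All functors, including the dual $(-)^\vee$, are derived, and $\cH^*=\bigoplus_i\cH^i$ denotes cohomology sheaves. Fourier--Mukai functors are identified with their kernels, and natural transformations are morphisms of kernels; see \cite{CW} for adjunctions in this setting. Projectivisations parametrise one-dimensional quotients.

\subsection{Cup products}\label{sec:cup}
Let $\pi\colon X\to T$ be a morphism of smooth projective varieties and let $\sigma\in\rH^2(X,\cO_X)$. Tensoring with $\sigma\colon\cO_X[-2]\to\cO_X$ gives a natural transformation $[-2]\to\id_{\cD(X)}$, also written $\sigma$. For $\cG\in\cD(X)$, it makes $\cH^*(\pi_*\cG)$ a graded $\cO_T[t]$-module, where $t$ has degree two and acts by cup product with $\sigma$. We use three formal properties.
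\begin{enumerate}
\item[(a)] Morphisms in $\cD(X)$ induce $t$-linear maps, by naturality.
\item[(b)] For $v\colon X'\to X$ and $\cG\in\cD(X')$, the classes $\sigma$ and $v^*\sigma$ act in the same way on $\cH^*(\pi_*v_*\cG)$, by the projection formula.
\item[(c)] A class pulled back from $T$ acts as zero, because it vanishes over every affine open subset of $T$.
\end{enumerate}

\subsection{$\bbP$-functors}
Let $F\colon\cD(B)\to\cD(X)$ be a Fourier--Mukai functor with left adjoint $L$, right adjoint $R$, unit $\eta\colon\id\to RF$ and counit $\eps\colon FR\to\id$. As in \cite{Add,KM}, we call $F$ a \emph{$\bbP^d$-functor} with \emph{$\bbP$-cotwist} $D$, an autoequivalence of $\cD(B)$, if:
\begin{enumerate}
\item[(P1)] $RF\simeq\id\oplus D\oplus\dots\oplus D^d$;
\item[(P2)] for $1\le i\le j\le d$, the component $D^i\to D^j$ of
\[
DRF\hookrightarrow RFRF\xrightarrow{R\eps F}RF
\]
is the identity if $i=j$ and zero if $i<j$;
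\item[(P3)] $R\simeq D^dL$.
\end{enumerate}
The twist of a $\bbP$-functor, a double cone on $FDR\to FR\to\id$, is an autoequivalence of $\cD(X)$ by \cite[Theorem 4.4]{Add} or \cite[Proposition 6.6]{Cau}.

The next lemma reduces these conditions to a statement about cohomology sheaves.

\begin{lem}\label{criterion}
Suppose that $B$ and $X$ have trivial canonical bundles and that $\dim X=\dim B+2d$ with $d\ge1$. Let $\sigma\in\rH^2(X,\cO_X)$ and put $t:=R\sigma F\colon RF[-2]\to RF$. If there is an isomorphism of graded $\cO_{B\times B}[t]$-modules
\[
\cH^*(RF)\simeq\cO_\Delta[t]/t^{d+1},
\]
then $F$ is a $\bbP^d$-functor with $\bbP$-cotwist $[-2]$.
\end{lem}

\begin{proof}
The unit is nonzero because $\eps F\circ F\eta=\id_F\neq0$. As $RF$ has no cohomology in negative degrees, we have $\Hom(\cO_\Delta,RF)=\Hom(\cO_\Delta,\cH^0(RF))\simeq\bbC$, so $\cH^0(\eta)$ is an isomorphism. By hypothesis, the morphism
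\[
(\eta,t\eta,\dots,t^d\eta)\colon\id\oplus[-2]\oplus\dots\oplus[-2d]\to RF
\]
is then an isomorphism on all cohomology sheaves. This proves (P1). For this splitting, with shifts suppressed, the map in (P2) is
\begin{align*}
R\eps F\circ R\sigma FRF\circ\eta RF
&=R\sigma F\circ R\eps F\circ\eta RF\tag{naturality of $\sigma$}\\
&=t.\tag{since $R\eps\circ\eta R=\id_R$}
\end{align*}
Thus (P2) follows from $t\circ t^{i-1}\eta=t^i\eta$. Finally, the Serre functors of $B$ and $X$ are the shifts by their dimensions, so $R\simeq S_BLS_X^{-1}\simeq L[-2d]$, which is (P3).
\end{proof}

\subsection{Nested Hilbert schemes}\label{sec:nested}
In this subsection, $A$ can be any smooth projective surface. The universal subscheme $Z_n$ is finite, flat and generically \'etale over the smooth variety $A^{[n]}$, so it is Cohen--Macaulay and reduced. It has codimension two, and hence there is a resolution
\begin{equation}\label{resolution}
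0\to V\to W\to\cI_n\to0
\end{equation}
by vector bundles of ranks $r\ge1$ and $r+1$, with $\det V\simeq\det W$.

For $n\ge2$, let $Y:=A^{[n-1,n]}$ parametrise pairs $\zeta\subset\xi$ of subschemes of lengths $n-1$ and $n$. Let $f\colon Y\to A^{[n-1]}$ and $g\colon Y\to A^{[n]}$ be the projections, and let $q\colon Y\to A$ send a pair to the support of $\cI_\zeta/\cI_\xi$. We need the following standard facts; see \cite[Proposition 2.1 \& Lemma 3.1]{ES} and \cite[Section 1]{EGL}.
\begin{itemize}
\item $Y$ is smooth and irreducible of dimension $2n$ (Cheah, Ellingsrud, Tikhomirov).
\item The map $\gamma:=(q,f)\colon Y\to A\times A^{[n-1]}$ identifies $Y$ with $\bbP(\cI_{n-1})$. We write $\cL$ for its tautological quotient line bundle.
\item The map $\phi:=(q,g)\colon Y\to A\times A^{[n]}$ has image $Z_n$ and identifies $Y$ with $\bbP(\omega_{Z_n})\simeq\bbP(\mathcal{E}xt^1(\cI_n,\cO))$.
\item If $f_A:=\id_A\times f$, $g_A:=\id_A\times g$ and $\Gamma:=(q,\id_Y)\colon Y\hookrightarrow A\times Y$, then there is an exact sequence
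\begin{equation}\label{nested}
0\to g_A^*\cI_n\to f_A^*\cI_{n-1}\to\Gamma_*\cL\to0.
\end{equation}
\end{itemize}
The derived pull-backs in \eqref{nested} agree with the ordinary ones, since the universal ideals are flat over the Hilbert schemes.

\begin{lem}\label{koszul}
We have $\gamma_*\cO_Y\simeq\cO_{A\times A^{[n-1]}}\simeq\gamma_*\cL^{-1}$ and $\phi_*\cO_Y\simeq\cO_{Z_n}$.
\end{lem}

\begin{proof}
Take a resolution \eqref{resolution} of $\cI_{n-1}$. It exhibits $Y$ as the zero scheme of a section of $V^\vee(1)$ on the $\bbP^r$-bundle $\bbP(W)$. The codimension is $r$, so $\cO_Y$ is resolved by the Koszul complex with terms $(\wedge^kV)(-k)$ for $0\le k\le r$. Only the term $k=0$ has nonzero direct image, whence $\gamma_*\cO_Y\simeq\cO$. After twisting by $\cO(-1)$, only the term $k=r$ does, whence $\gamma_*\cL^{-1}\simeq\det V\otimes\det W^\vee\simeq\cO$.

Now take a resolution \eqref{resolution} of $\cI_n$. Since $\mathcal{E}xt^1(\cI_n,\cO)$ is the cokernel of $W^\vee\to V^\vee$, the variety $Y$ is the zero scheme of a section of $W(1)$ on the $\bbP^{r-1}$-bundle $\bbP(V^\vee)$. The codimension is $r+1$, so the ideal $\cJ$ of $Y$ is resolved by the bundles $(\wedge^kW^\vee)(-k)$, placed in degree $1-k$, for $k\ge1$. The direct image of such a bundle vanishes if $k<r$ and lies in degree $r-1\le k-1$ otherwise. Hence $\cJ$ has no higher direct images, and so $\phi_*\cO_Y$ is a sheaf and a quotient of $\cO_{A\times A^{[n]}}$. This quotient is $\cO_{Z_n}$ because $Y$ and $Z_n$ are reduced.
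\end{proof}

\subsection{The Albanese map}
From now on, $A$ is an Abelian surface, $m=m_n\colon A^{[n]}\to A$ is the summation map and $K_{n-1}=m^{-1}(0)$. Fix a nonzero holomorphic two-form $\alpha$ on $A$. By Beauville \cite[Propositions 3, 5, 7 \& Th\'eor\`eme 4]{Bea}, the form induced by $\sum_i\pr_i^*\alpha$ on the locus of reduced subschemes extends to a symplectic form $\alpha_n$ on $A^{[n]}$, whose restriction to $K_{n-1}$ is symplectic and generates its algebra of holomorphic forms. Put $\sigma_n:=[\overline{\alpha}_n]\in\rH^2(A^{[n]},\cO)$. By Hodge symmetry, the classes $1,\sigma_n,\dots,\sigma_n^{n-1}$ restrict to a basis of $\rH^*(K_{n-1},\cO)$.

Translations of $A$ preserve $\alpha_n$ and permute the fibres of $m$ transitively. Thus $m$ is smooth, and the same classes give a basis on every fibre. Cohomology and base change yields
\begin{equation}\label{albanese}
\cH^*(m_{n*}\cO_{A^{[n]}})\simeq\cO_A[t]/t^n\qquad\text{for all }n\ge1,
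\end{equation}
where $t$ acts by $\sigma_n$ and the generator is the function $1$.

\section{Abelian Surfaces}
On every variety over $A^{[n]}$, we let $t$ act by the pull-back of $\sigma_n$, as in Section \ref{sec:cup}.

\subsection{Direct images along the Albanese map}
Put $\rho_n:=\id_A\times m_n$ and $h:=\rho_n\phi$. Since $m_ng=q+m_{n-1}f$, there is a commutative diagram
\begin{equation}\label{square}
\vcenter{\xymatrix{
A\times A^{[n-1]}\ar[d]_-{\rho_{n-1}} & Y\ar[l]_-\gamma\ar[r]^-\phi\ar[dr]_-h & A\times A^{[n]}\ar[d]^-{\rho_n}\\
A\times A\ar[rr]_-s && A\times A,
}}
\end{equation}
where $s$ is the automorphism $(x,b)\mapsto(x,x+b)$.

\begin{lem}\label{hlemma}
For $n\ge2$, there are isomorphisms of graded $\cO_{A\times A}[t]$-modules
\[
\cH^*(h_*\cL^{-1})\simeq\cH^*(h_*\cO_Y)\simeq\cO_{A\times A}[t]/t^{n-1},
\]
and the middle module is generated by the function $1$.
\end{lem}

\begin{proof}
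The identity $g^*\alpha_n=q^*\alpha+f^*\alpha_{n-1}$ holds on the dense open set of reduced pairs, and hence on all of $Y$. Conjugating gives $g^*\sigma_n=\gamma^*(\pr_1^*\sigma_1+\pr_2^*\sigma_{n-1})$. By \eqref{square}, Lemma \ref{koszul} and properties (a) and (b), both $\cH^*(h_*\cL^{-1})$ and $\cH^*(h_*\cO_Y)$ are therefore isomorphic to $s_*\cH^*(\rho_{n-1*}\cO)$, with $t$ acting by $\pr_1^*\sigma_1+\pr_2^*\sigma_{n-1}$. The first summand acts as zero by (c), so the claim follows from \eqref{albanese} for $n-1$.
\end{proof}

\begin{lem}\label{duallemma}
For $n\ge2$, we have $\rho_{n*}(\cI_n^\vee)\simeq\cO_{A\times A}$.
\end{lem}

\begin{proof}
By Lemma \ref{koszul}, we have $\rho_{n*}\cO_{Z_n}\simeq h_*\cO_Y$. The restriction map $\cH^*(\rho_{n*}\cO)\to\cH^*(\rho_{n*}\cO_{Z_n})$ is $t$-linear and sends $1$ to $1$. By \eqref{albanese} and Lemma \ref{hlemma}, it is thus the quotient map
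\[
\cO_{A\times A}[t]/t^n\to\cO_{A\times A}[t]/t^{n-1}.
\]
Hence $\rho_{n*}\cI_n\simeq\cO_{A\times A}[2-2n]$. The relative dualising complex of $\rho_n$ is $\cO[2n-2]$, so Grothendieck duality gives $\rho_{n*}(\cI_n^\vee)\simeq(\rho_{n*}\cI_n)^\vee[2-2n]\simeq\cO_{A\times A}$.
\end{proof}

\subsection{$\bbP$-functors on Hilbert schemes of Abelian surfaces}
Since $p^!\simeq p^*[2]$, the right adjoint of $\sF=p_*(\cI_n\otimes\rho_n^*(-))$ is $\sR=\rho_{n*}(\cI_n^\vee\otimes p^*(-))[2]$. To write down the kernel of $\sR\sF$, set $T:=A\times A\times A$ and
\[
\pi_n\colon A\times A\times A^{[n]}\to T\;;\;(x,y,\xi)\mapsto(x,y,m_n(\xi)).
\]
Let $Z^x$ and $Z^y$ be the preimages of $Z_n$ under the projections to $(x,\xi)$ and $(y,\xi)$, and let $\cI_n^x$ and $\cI_n^y$ be their ideal sheaves. The diagonal of $A\times A$ factors into the closed embeddings
\[
A\times A\xrightarrow{\ \delta\ }T\xrightarrow{\ j\ }(A\times A)\times(A\times A),
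\]
where $\delta(x,a)=(x,x,a)$ and $j(x,y,a)=((x,a),(y,a))$. Convolution of kernels, that is, flat base change for $p^*p_*$ and the projection formula, shows that $\sR(\cG\otimes\sF(-))$ has kernel $j_*\pi_{n*}(\cI_n^x\otimes\pr_3^*\cG\otimes(\cI_n^y)^\vee)[2]$, functorially in $\cG\in\cD(A^{[n]})$. Applying this to $\sigma_n\colon\cO[-2]\to\cO$, we see that
\begin{equation}\label{kernel}
\sR\sF\simeq j_*\cQ\qquad\text{with}\qquad\cQ:=\pi_{n*}\bigl(\cI_n^x\otimes(\cI_n^y)^\vee\bigr)[2],
\end{equation}
and that $\sR\sigma_n\sF$ induces the action of $t$ on $\cH^*(\cQ)$.

\begin{prop}\label{key}
For $n\ge3$, there is an isomorphism of graded $\cO_T[t]$-modules
\[
\cH^*(\cQ)\simeq\delta_*\cO_{A\times A}[t]/t^{n-1}.
\]
\end{prop}

\begin{proof}
We place the object $\cM:=\pi_{n*}(\cO_{Z^x}\otimes(\cI_n^y)^\vee)$ in two triangles. By Lemma \ref{duallemma} and flat base change, we have
\begin{equation}\label{trivial}
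\pi_{k*}\bigl((\cI_k^y)^\vee\bigr)\simeq\cO_T\qquad\text{for }k=n-1\text{ and }k=n;
\end{equation}
this is where $n\ge3$ is needed. Tensoring $\cI_n^x\to\cO\to\cO_{Z^x}$ with $(\cI_n^y)^\vee$ and applying $\pi_{n*}$ gives the first triangle:
\begin{equation}\label{first}
\cO_T\xrightarrow{\ u\ }\cM\to\cQ[-1].
\end{equation}

For the second, multiply diagram \eqref{square} by a factor $A$ with coordinate $y$, and mark the resulting maps with a tilde. Explicitly, for $(y,z)\in A\times Y$, we have
\[
\tilde\phi(y,z)=(q(z),y,g(z)),\qquad\tilde\gamma(y,z)=(q(z),y,f(z)),
\]
and $\tilde h=\pi_n\tilde\phi=\tilde s\,\pi_{n-1}\tilde\gamma$, where $\tilde s(x,y,b)=(x,y,x+b)$. The projection formula gives
\begin{align*}
\tilde h_*g_A^*\cI_n^\vee
&\simeq\pi_{n*}\tilde\phi_*\tilde\phi^*(\cI_n^y)^\vee\simeq\cM,\tag{by Lemma \ref{koszul}}\\
\tilde h_*f_A^*\cI_{n-1}^\vee
&\simeq\tilde s_*\pi_{n-1*}\tilde\gamma_*\tilde\gamma^*(\cI_{n-1}^y)^\vee\simeq\cO_T.\tag{by Lemma \ref{koszul} and \eqref{trivial}}
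\end{align*}
The normal bundle of $\Gamma$ is the pull-back of the tangent bundle of $A$, so $(\Gamma_*\cL)^\vee\simeq\Gamma_*\cL^{-1}[-2]$. Thus the dual of \eqref{nested} is a triangle
\[
f_A^*\cI_{n-1}^\vee\to g_A^*\cI_n^\vee\to\Gamma_*\cL^{-1}[-1].
\]
Applying $\tilde h_*$ and using $\tilde h\Gamma=\delta h$, we obtain the second triangle:
\begin{equation}\label{second}
\cO_T\to\cM\to\delta_*h_*\cL^{-1}[-1].
\end{equation}

The last term of \eqref{second} lies in positive degrees. Hence $\cH^i(\cM)=0$ for $i<0$ and $\cH^0(\cM)\simeq\cO_T$. In particular, $\cH^0(u)$ is a scalar. On global sections, it is the map
\[
\Hom(\cI_n^y,\cO)\to\Hom(\cI_n^y,\cO_{Z^x}),
\]
which does not kill the inclusion $\cI_n^y\subset\cO$, because $Z^x\not\subset Z^y$. So $\cH^0(u)$ is an isomorphism. The long exact sequences of \eqref{first} and \eqref{second} now give $\cH^i(\cQ)=0$ for $i<0$ and
\[
\cH^i(\cQ)\xleftarrow{\ \sim\ }\cH^{i+1}(\cM)\xrightarrow{\ \sim\ }\delta_*\cH^i(h_*\cL^{-1})\qquad\text{for }i\ge0.
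\]
Both arrows are induced by morphisms of complexes on varieties over $A^{[n]}$, so they are $t$-linear by (a) and (b). Lemma \ref{hlemma} completes the proof.
\end{proof}

\begin{thm}[Krug--Meachan]\label{main}
For $n\ge3$, the functor $\sF\colon\cD(A\times A)\to\cD(A^{[n]})$ is a $\bbP^{n-2}$-functor with $\bbP$-cotwist $[-2]$. In particular, its twist is an autoequivalence of $\cD(A^{[n]})$.
\end{thm}

\begin{proof}
By \eqref{kernel} and Proposition \ref{key}, we have $\cH^*(\sR\sF)\simeq\cO_\Delta[t]/t^{n-1}$ with $t=\sR\sigma_n\sF$. The varieties $A\times A$ and $A^{[n]}$ have trivial canonical bundles and dimensions $4$ and $2n$, so Lemma \ref{criterion} applies with $d=n-2$.
\end{proof}

\begin{rmk}
Any other universal sheaf differs from $\cI_n$ by a line bundle pulled back from $A^{[n]}$. This line bundle cancels in \eqref{kernel}, so the theorem holds for every choice.
\end{rmk}

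\begin{cor}[Meachan]\label{kummer}
For $n\ge3$, the functor $\sF_K\colon\cD(A)\to\cD(K_{n-1})$ with kernel $\cI_n|_{A\times K_{n-1}}$ is a $\bbP^{n-2}$-functor with $\bbP$-cotwist $[-2]$.
\end{cor}

\begin{proof}
Let $\sR_K$ be the right adjoint. As $\pi_n$ is flat, base change identifies $\sR_K\sF_K$ with the derived restriction of $\cQ$ to $A\times A\times\{0\}$, compatibly with $t$. By Proposition \ref{key}, the cohomology sheaves of $\cQ$ are flat over the last factor of $T$, so they commute with this restriction. Hence $\cH^*(\sR_K\sF_K)\simeq\cO_{\Delta_A}[t]/t^{n-1}$, and Lemma \ref{criterion} applies to the class $\sigma_n|_{K_{n-1}}$.
\end{proof}

\subsection{A remark on K3 surfaces}\label{sec:K3}
Replace $A$ by a K3 surface $S$, and $m_n$ by the map from $S^{[n]}$ to a point, so that $h=q$, $s=\id_S$ and $T=S\times S$. By \cite[Th\'eor\`eme 3]{Bea}, formula \eqref{albanese} becomes $\rH^*(S^{[n]},\cO)\simeq\bbC[t]/t^{n+1}$, and so the module in Lemma \ref{hlemma} becomes $\cO_S[t]/t^n$. The proof of Lemma \ref{duallemma} gives $\rho_{n*}\cI_n\simeq\cO_S[-2n]$ and hence $\rho_{n*}(\cI_n^\vee)\simeq\cO_S$. This now holds for $n=1$ as well, since $Z_1$ is the diagonal and $\rho_{1*}\cO_{Z_1}\simeq\cO_S$. The proof of Proposition \ref{key} therefore applies for all $n\ge2$ and gives $\cH^*(\cQ)\simeq\cO_\Delta[t]/t^n$. By Lemma \ref{criterion}, the universal ideal sheaf induces a $\bbP^{n-1}$-functor $\cD(S)\to\cD(S^{[n]})$, as first shown by Addington \cite{Add}.

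\end{document}
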